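\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ns}[1]{\|#1\|_{B^s_1}}

\title{A short proof of the variational characterization of\\ maximum a posteriori estimators for Besov priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Bayesian inverse problem in which the unknown function has a Besov prior with integrability parameter $p=1$. Agapiou, Burger, Dashti and Helin showed that the weak and the strong maximum a posteriori (MAP) estimates both coincide with the minimizers of a Tikhonov functional with a Besov penalty, which is the Onsager--Machlup functional of the posterior.

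We give a short, elementary and self-contained proof of this theorem. The posterior mass of all balls of a given radius is bounded at once, by moving a Lipschitz truncation of the penalty from the prior into the likelihood and then sliding the ball to the origin one coordinate at a time. Besides basic integration theory, the proof uses only one compact embedding. It applies to every continuous potential that is bounded from below.
\end{abstract}

\section{Introduction}

Suppose that a function $u$ on the torus $\T^d$ is to be reconstructed from finitely many noisy measurements
\[
 y=\G(u)+\xi,\qquad \xi\sim N(0,\Sigma).
\]
Here $u$ belongs to the Besov space $X=B^t_1(\T^d)$, the forward map $\G:X\to\R^J$ is locally Lipschitz, and $\Sigma$ is positive definite. In the Bayesian approach \cite{Stu10}, a prior $\lambda$ on $X$ is updated to the posterior
\begin{equation}\label{e:intro}
 \mu^y(du)\propto e^{-\Phi(u)}\lambda(du),\qquad
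 \Phi(u)=\tfrac12\big|\Sigma^{-1/2}(y-\G(u))\big|^2 .
\end{equation}
When sparse or blocky reconstructions are wanted, a common choice is the $B^s_1$-Besov prior of Lassas, Saksman and Siltanen \cite{LSS09}, where $s>t+d$. Its formal density is $\exp(-\ns{u})$, so one expects the most likely points of the posterior to be the minimizers of
\begin{equation}\label{e:I}
 I(u)=\Phi(u)+\ns{u}.
\end{equation}
There is no Lebesgue measure on $X$, and ``most likely'' has to be defined through the masses of small balls. Agapiou, Burger, Dashti and Helin \cite[theorems 4.3 and 4.5]{ABDH} proved that the expectation is correct for both the weak and the strong form of this definition. The purpose of the present paper is to give a much shorter proof of their result.

\subsection{Earlier work on MAP estimators}

Strong MAP estimates were introduced by Dashti, Law, Stuart and Voss \cite{DLSV13} for Gaussian priors. Weak ones were introduced by Helin and Burger \cite{HB15}, who also connected them with the continuity of the density of a translated measure. In general a weak mode need not be strong \cite{LS18}.

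The proof in \cite{ABDH} adapts both papers. For weak MAP estimates, it obtains the density of the translated prior from Kakutani's theorem, and proves its continuity by a four-case estimate. For strong MAP estimates, it constructs a most likely ball of each radius and extracts a weak* limit of the centres. Three small ball estimates, resting on log-concavity and on a lemma about boundaries of convex sets, then exclude unbounded centres, a limit outside $B^s_1$, and a failure of norm convergence. A further argument shows that the limit is a mode.

For Gaussian priors this scheme has since been corrected and streamlined by Kretschmann \cite{Kre23}, Klebanov and Wacker \cite{KW23} and Lambley \cite{Lam23}. Lambley's proof is the closest to ours. It replaces the three estimates by one inequality in the Cameron--Martin norm, uses a compact embedding to find a limit point of almost maximizing centres, and then shows that this point is a mode. For Besov priors, Ayanbayev, Klebanov, Lie and Sullivan \cite{AKLS1,AKLS2} derived the Onsager--Machlup functional directly and identified its minimizers with the global weak modes, where competitors range over all of $X$. We are not aware of a proof of the strong characterization for Besov priors other than that of \cite{ABDH}.

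\subsection{Review of the main result and its proof}\label{ss:review}

Let $M^\eps$ be the supremum of the posterior masses of balls of radius $\eps$. We compute the asymptotics of this number directly, without following the centres of the balls, and obtain
\[
 \lim_{\eps\to0}\frac{\mu^y(B_\eps(z))}{M^\eps}=\exp\big(\min I-I(z)\big)\qquad\text{for every }z\in X .
\]
The identification of the strong MAP estimates, and that of the Onsager--Machlup functional, can be read off from this formula. The proof has three ingredients.
\begin{enumerate}
\item[a)] We truncate the weights of $\ns{\cdot}$ to get continuous norms $\norm{\cdot}_n\uparrow\ns{\cdot}$, and write
\[
 e^{-\Phi}\lambda=e^{-(\Phi+\norm{\cdot}_n)}\cdot e^{\norm{\cdot}_n}\lambda .
\]
The first factor is at most $\exp(-\inf(\Phi+\norm{\cdot}_n))$. The second is still symmetric and unimodal in each coordinate, so among balls of equal radius it gives the most mass to the centred one. On a small centred ball it is almost equal to $\lambda$.
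\item[b)] By compactness, $\inf(\Phi+\norm{\cdot}_n)\to\min I$.
\item[c)] A change of variables shows that balls around a minimizer attain the resulting bound. The same change of variables, with the shift that replaces the first $n$ coefficients of a weak MAP estimate by those of a competitor, shows that weak MAP estimates minimize $I$.
\end{enumerate}
The argument needs neither Kakutani's theorem nor the Brunn--Minkowski theory of log-concave measures. It involves no weak* limits and no most likely balls, and it does not use the Lipschitz property of $\G$.

The ingredients have clear antecedents. Removing part of the exponent of the prior and applying Anderson's inequality \cite{And55} to the remainder is a device from \cite{DLSV13}, used also in \cite{KW23} and, with three different splittings, in \cite[lemmas 6.2--6.4]{ABDH}. The sliding argument is the classical one for independent symmetric unimodal variables, cf.\ \cite{Bir48}. The norm $\norm{\cdot}_n$ is Peetre's $K$-functional \cite{BL76}, and b) is a standard instance of monotone $\Gamma$-convergence \cite{DM93}. The density of the translated prior is that of \cite[lemma 3.5]{ABDH}, and we use its continuity as in \cite{HB15}. The simplification comes from combining the truncated penalty with $\Phi$ \emph{before} taking the supremum over centres, and from the choice of shift in c).

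\subsection{Organization of the paper}

Section \ref{s:modes} recalls the two notions of mode, and section \ref{s:besov} states the properties of the prior that we need. The main theorem is in section \ref{s:main}, followed by two complements on which it does not depend. Section \ref{s:proofs} contains the proofs; that of the main theorem is complete at the end of subsection \ref{ss:proofmain}.

\section{Modes of measures}\label{s:modes}

Let $\mu$ be a Borel probability measure on a separable Banach space $X$. We write $B_\eps(z)$ for the open ball with centre $z$ and radius $\eps$, and put $M^\eps=\sup_{z\in X}\mu(B_\eps(z))$.

\begin{definition}[\cite{DLSV13}]
A point $z\in X$ is a \emph{strong mode} of $\mu$ if $\mu(B_\eps(z))/M^\eps\to1$ as $\eps\to0$.
\end{definition}

\begin{definition}[\cite{HB15}]
Fix a dense subspace $E\subset X$. A point $z\in X$ is a \emph{weak mode} of $\mu$ if $\mu(B_\eps(z))>0$ for all $\eps>0$ and
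\[
 \lim_{\eps\to0}\frac{\mu(B_\eps(z-h))}{\mu(B_\eps(z))}\le1\qquad\text{for all }h\in E .
\]
\end{definition}

The strong and weak modes of a posterior are its \emph{strong} and \emph{weak MAP estimates}. A real function $I$ on a subset $F\subset X$ is an \emph{Onsager--Machlup functional} of $\mu$ if $\mu(B_\eps(z))/\mu(B_\eps(v))\to e^{I(v)-I(z)}$ for all $z,v\in F$.

\section{The Besov prior with $p=1$}\label{s:besov}

\subsection{Definition and first properties}

Fix real numbers $s$ and $t<s-d$, and set
\[
 \alpha_\ell=\ell^{\frac sd-\frac12},\qquad \beta_\ell=\ell^{\frac td-\frac12},\qquad
 \kappa=\frac{s-t}{d}>1,\qquad\text{so that }\alpha_\ell=\ell^\kappa\beta_\ell .
\]
As in \cite{LSS09,ABDH}, we expand $u=\sum_{\ell\ge1}u_\ell\psi_\ell$ in a sufficiently regular orthonormal wavelet basis and use the norms
\[
 \norm{u}_X=\sum_{\ell}\beta_\ell|u_\ell|,\qquad \ns{u}=\sum_\ell\alpha_\ell|u_\ell| .
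\]
Thus $X=B^t_1(\T^d)$ is a weighted $\ell^1$ space. We regard $\ns{\cdot}$ as a function $X\to[0,\infty]$, finite exactly on $B^s_1=B^s_1(\T^d)$. All topological notions refer to $\norm{\cdot}_X$. The projections $P_nu=\sum_{\ell\le n}u_\ell\psi_\ell$ satisfy $P_nu\to u$ for each $u\in X$.

The \emph{$B^s_1$-Besov prior} $\lambda$ is the measure under which the coefficients $u_\ell$ are independent with densities $\frac12\alpha_\ell e^{-\alpha_\ell|x|}$. The mean of $\norm{u}_X$ is $\sum_\ell\ell^{-\kappa}<\infty$, so $\lambda$ is a Borel probability measure on $X$. The next two facts are well known.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(i)] The function $\ns{\cdot}$ is lower semicontinuous on $X$, and the sets $\{\ns{u}\le C\}$ are compact.
\item[(ii)] Every ball in $X$ has positive $\lambda$-measure.
\end{itemize}
\end{lemma}

\subsection{Translations and small ball probabilities}

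The following lemma concerns shifts in $B^s_1$. Continuity was shown in \cite[lemma 3.6]{ABDH} for shifts in $B^r_1$ with $r>s$.

\begin{lemma}\label{l:shift}
For $h\in B^s_1$, the function
\[
 R_h(u)=\exp\sum_{\ell}\alpha_\ell\big(|u_\ell|-|u_\ell-h_\ell|\big)
\]
is bounded and continuous on $X$, and the image of $\lambda$ under $u\mapsto u+h$ is $R_h\lambda$.
\end{lemma}

For $n\ge1$ define the truncated penalty
\begin{equation}\label{e:trunc}
 \norm{u}_n=\sum_\ell\min(\ell,n)^\kappa\beta_\ell|u_\ell|=\ns{P_nu}+n^\kappa\norm{u-P_nu}_X .
\end{equation}
It is a continuous norm on $X$, with $\norm{u}_n\le n^\kappa\norm{u}_X$, and $\norm{u}_n\uparrow\ns{u}$ for every $u\in X$. We need only one small ball estimate.

\begin{lemma}\label{l:slide}
For all $z\in X$, $\eps>0$ and $n\ge1$,
\[
 \int_{B_\eps(z)}e^{\norm{u}_n}\,\lambda(du)\le e^{n^\kappa\eps}\,\lambda(B_\eps(0)).
\]
\end{lemma}

\section{Main results}\label{s:main}

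\subsection{Identification of the MAP estimates}

From now on $\Phi:X\to\R$ is any continuous function that is bounded from below, and
\[
 \mu(du)=Z^{-1}e^{-\Phi(u)}\lambda(du),\qquad Z=\int_X e^{-\Phi}\,d\lambda\in(0,\infty).
\]
The posterior \eqref{e:intro} is a special case. Let $I:X\to\R\cup\{\infty\}$ be given by \eqref{e:I}, and put
\[
 I_n=\Phi+\norm{\cdot}_n,\qquad m_n=\inf_XI_n,\qquad m=\inf_XI .
\]
The numbers $m_n$ and $m$ are finite, and $m_1\le m_2\le\dots\le m$.

\begin{lemma}\label{l:var}
Every sequence $(u^n)$ in $X$ with $\limsup_nI_n(u^n)\le m$ has a subsequence converging to a minimizer of $I$. Moreover, $I$ has a minimizer and $m_n\to m$.
\end{lemma}

Let $E$ be any subspace of $X$ containing all the $\psi_\ell$. This includes the choices $E=B^r_1(\T^d)$, $r>s$, made in \cite{ABDH}, as well as $E=X$.

\begin{theorem}\label{t:main}
For every $z\in X$,
\begin{equation}\label{e:main}
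 \lim_{\eps\to0}\frac{\mu(B_\eps(z))}{M^\eps}=e^{m-I(z)} .
\end{equation}
In particular, $I$ is an Onsager--Machlup functional of $\mu$ on $B^s_1$. The following conditions on $z\in X$ are equivalent, and at least one point satisfies them:
\begin{itemize}
\item[(a)] $z$ lies in $B^s_1$ and minimizes $I$;
\item[(b)] $z$ is a strong MAP estimate;
\item[(c)] $z$ is a weak MAP estimate.
\end{itemize}
\end{theorem}

\subsection{Most likely balls and other shapes}

On the way to their theorem, the authors of \cite{ABDH} study the centres of most likely balls (their proposition 4.4). In our approach the behaviour of these centres is a by-product.

\begin{proposition}\label{p:centres}
\begin{itemize}
\item[(i)] For each $\eps>0$ there is $z\in X$ with $\mu(B_\eps(z))=M^\eps$.
\item[(ii)] If $\eps_k\to0$ and $\mu(B_{\eps_k}(z^k))/M^{\eps_k}\to1$, then a subsequence of $(z^k)$ converges in $X$ to a minimizer of $I$.
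\end{itemize}
\end{proposition}

MAP estimates are defined by balls, but parts of \cite{ABDH} are formulated for other convex shapes. The characterization extends to these at the price of one classical inequality.

\begin{proposition}\label{p:shapes}
Let $A\subset X$ be a bounded, convex and symmetric Borel set with $\lambda(\eps A)>0$ for all $\eps>0$. Theorem \ref{t:main} and proposition \ref{p:centres}(ii) remain true if $B_\eps(z)$ is replaced by $z+\eps A$ throughout, including in the definitions of section \ref{s:modes}.
\end{proposition}

We make no claim that the supremum over centres is attained for an arbitrary $A$, since this is never needed. See \cite{LS23,Sch23} for general existence and non-existence results on that question.

\section{Proofs}\label{s:proofs}

\subsection{Proofs for section \ref{s:besov}}

\begin{proof}[Proof of lemma \ref{l:basic}]
(i) The function $\ns{\cdot}$ is the supremum of the continuous functions $\norm{\cdot}_n$, so it is lower semicontinuous and $\{\ns{u}\le C\}$ is closed. By \eqref{e:trunc}, this set lies within distance $Cn^{-\kappa}$ of a bounded subset of the finite-dimensional range of $P_n$, for every $n$. Hence it is totally bounded.

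(ii) Given $z$ and $\eps$, choose $n$ so large that $\sum_{\ell>n}\beta_\ell|u_\ell-z_\ell|$ has mean less than $\eps/2$. The events $\sum_{\ell\le n}\beta_\ell|u_\ell-z_\ell|<\eps/2$ and $\sum_{\ell>n}\beta_\ell|u_\ell-z_\ell|<\eps/2$ are independent and have positive probability. Their intersection lies in $B_\eps(z)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:shift}]
The $\ell$th term of the series is continuous in $u$ and bounded in modulus by $\alpha_\ell|h_\ell|$, which is summable. So the series converges uniformly, and $R_h$ is bounded and continuous. For bounded continuous $f:X\to\R$, a change of variables in the first $n$ coordinates gives
\[
 \int f(u+P_nh)\,\lambda(du)=\int f(u)R_{P_nh}(u)\,\lambda(du).
\]
Let $n\to\infty$. Since $R_{P_nh}\to R_h$ and $R_{P_nh}\le e^{\ns{h}}$, dominated convergence gives the same identity with $h$ in place of $P_nh$. Such integrals determine a finite Borel measure on $X$.
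\end{proof}

\begin{proof}[Proof of lemma \ref{l:slide}]
Let $\sigma(du)=e^{\norm{u}_n}\lambda(du)$. Take a ball $B_r(w)$ and an index $\ell$, and freeze all coordinates of $u$ except $x=u_\ell$. The corresponding slice of the ball is an interval $(w_\ell-a,w_\ell+a)$, possibly empty, where $a\ge0$ does not depend on $w_\ell$. The product of $e^{\norm{u}_n}$ and the density of $u_\ell$ is a constant multiple of
\[
 g(x)=\exp\big(-(\ell^\kappa-\min(\ell,n)^\kappa)\beta_\ell|x|\big),
\]
a nonincreasing function of $|x|$. The even function $c\mapsto\int_{c-a}^{c+a}g$ has derivative $g(c+a)-g(c-a)\le0$ for $c\ge0$, so it is largest at $c=0$. Integrating over the frozen coordinates, we get $\sigma(B_r(w))\le\sigma(B_r(w-w_\ell\psi_\ell))$.

Now let $r<\eps$ and choose $N$ with $\norm{z-P_Nz}_X<\eps-r$. Applying the last inequality for $\ell=1,\dots,N$ in turn yields
\[
 \sigma(B_r(z))\le\sigma(B_r(z-P_Nz))\le\sigma(B_\eps(0))\le e^{n^\kappa\eps}\lambda(B_\eps(0)).
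\]
It remains to let $r\uparrow\eps$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proofmain}

\begin{proof}[Proof of lemma \ref{l:var}]
Since $\Phi$ is bounded from below, the numbers
$\norm{u^n}_n=\ns{P_nu^n}+n^\kappa\norm{u^n-P_nu^n}_X$
are bounded. Hence $u^n-P_nu^n\to0$, and by lemma \ref{l:basic}(i) there is a subsequence along which $P_nu^n$, and therefore $u^n$, converges to some $\bar u$. Along this subsequence,
\[
 m\le I(\bar u)\le\liminf_n\big(\Phi(u^n)+\ns{P_nu^n}\big)\le\liminf_nI_n(u^n)\le m .
\]
So $\bar u$ is a minimizer. Choosing $u^n$ with $I_n(u^n)\le m_n+1/n$, we see that a minimizer exists and that the nondecreasing sequence $(m_n)$ has limit $m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
Write $\nu=Z\mu=e^{-\Phi}\lambda$ and $b_\eps=\lambda(B_\eps(0))$. By lemma \ref{l:basic}(ii), all balls have positive measure under $\lambda$ and $\nu$.

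\emph{Step 1: translated balls.} Let $z\in X$ and $h\in B^s_1$. By lemma \ref{l:shift},
\begin{equation}\label{e:shiftlim}
 \frac{\nu(B_\eps(z-h))}{\lambda(B_\eps(z))}
 =\frac1{\lambda(B_\eps(z))}\int_{B_\eps(z)}e^{-\Phi(u-h)}R_h(u)\,\lambda(du)
 \;\xrightarrow[\eps\to0]{}\;e^{-\Phi(z-h)}R_h(z),
\end{equation}
because the integrand is continuous. Taking $z=0$ and $h=-v$ gives, for $v\in B^s_1$,
\begin{equation}\label{e:point}
 \lim_{\eps\to0}\frac{\nu(B_\eps(v))}{b_\eps}=e^{-I(v)} .
\end{equation}

\emph{Step 2: arbitrary balls.} As $e^{-\Phi}=e^{-I_n}e^{\norm{\cdot}_n}$, lemma \ref{l:slide} gives, for all $v\in X$, $\eps>0$ and $n\ge1$,
\begin{equation}\label{e:key}
 \frac{\nu(B_\eps(v))}{b_\eps}\le\exp\Big(n^\kappa\eps-\inf_{B_\eps(v)}I_n\Big)\le\exp(n^\kappa\eps-m_n).
\end{equation}
In each of these bounds we let first $\eps\to0$ and then $n\to\infty$. Since $I_n$ is continuous and $I_n\uparrow I$, the first bound shows that \eqref{e:point} also holds for $v\notin B^s_1$, with limit $0$. The second bound does not depend on $v$, so with lemma \ref{l:var} it gives $\limsup_{\eps\to0}ZM^\eps/b_\eps\le e^{-m}$. The reverse inequality for the lower limit is \eqref{e:point} at a minimizer of $I$. Thus
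\begin{equation}\label{e:sup}
 \lim_{\eps\to0}\frac{ZM^\eps}{b_\eps}=e^{-m}.
\end{equation}
Dividing \eqref{e:point} by \eqref{e:sup} proves \eqref{e:main}.

Formula \eqref{e:main} says that (a) and (b) are equivalent, and lemma \ref{l:var} provides a point satisfying (a). The quotient of two instances of \eqref{e:main} shows that $I$ is an Onsager--Machlup functional. It also shows that (a) implies (c): if $z$ is a minimizer, then $\mu(B_\eps(z-h))/\mu(B_\eps(z))\to e^{m-I(z-h)}\le1$ for every $h\in X$.

\emph{Step 3: (c) implies (a).} Let $z\in X$ be a weak MAP estimate and let $v\in B^s_1$. Put $h=P_n(z-v)\in E$, so that $\log R_h(z)=\ns{P_nz}-\ns{P_nv}$. Using \eqref{e:shiftlim} for the shifts $h$ and $0$, we find that the weak mode inequality is $e^{\Phi(z)-\Phi(z-h)}R_h(z)\le1$, that is,
\[
 \Phi(z)+\ns{P_nz}\le\Phi\big(z-P_n(z-v)\big)+\ns{P_nv}.
\]
Letting $n\to\infty$ gives $I(z)\le I(v)<\infty$. Hence $z$ lies in $B^s_1$ and minimizes $I$.
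\end{proof}

\subsection{Proofs of the complements}

\begin{proof}[Proof of proposition \ref{p:centres}]
(i) Let $\mu(B_\eps(z^j))\to M^\eps>0$. The sequence $(z^j)$ is bounded, because $\mu(\norm{u}_X>\rho)\to0$ as $\rho\to\infty$. Pass to a subsequence whose coefficients converge. By Fatou's lemma the limiting coefficients define some $z\in X$, and $\norm{u-z}_X\le\liminf_j\norm{u-z^j}_X$ for all $u\in X$. So a point lying in infinitely many of the balls $B_\eps(z^j)$ satisfies $\norm{u-z}_X\le\eps$, and therefore $\mu(\norm{u-z}_X\le\eps)\ge M^\eps$. The sphere $\norm{u-z}_X=\eps$ meets every line parallel to $\psi_1$ in at most two points, so it is null for $\lambda$ and for $\mu$.

(ii) By \eqref{e:sup}, $\nu(B_{\eps_k}(z^k))/b_{\eps_k}\to e^{-m}$. Pass to a subsequence, indexed by $n$, such that $n^\kappa\eps_n\to0$. By the first inequality in \eqref{e:key}, there are points $u^n\in B_{\eps_n}(z^n)$ with $\limsup_nI_n(u^n)\le m$. Now apply lemma \ref{l:var} and note that $z^n-u^n\to0$.
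\end{proof}

\begin{proof}[Proof of proposition \ref{p:shapes}]
After rescaling we may assume that $A\subset B_1(0)$. The proofs of theorem \ref{t:main} and proposition \ref{p:centres}(ii) use three properties of balls: they shrink to their centre, they have positive measure, and they satisfy lemma \ref{l:slide}. The first is clear for $z+\eps A$. The second is needed at the origin, where it is assumed; at a minimizer, where it follows from \eqref{e:point} and monotonicity in $\eps$; and at a weak mode, where it holds by definition. It remains to show that
\begin{equation}\label{e:shape}
 \int_{z+\eps A}e^{\norm{u}_n}\lambda(du)\le e^{n^\kappa\eps}\lambda(\eps A).
\end{equation}

We use the following case of the Pr\'ekopa--Leindler inequality \cite{Pre73}: for a log-concave $f:\R^N\to(0,\infty)$ and compact $K_1,K_2\subset\R^N$,
\[
 \int_{(K_1+K_2)/2}f\ge\Big(\int_{K_1}f\cdot\int_{K_2}f\Big)^{1/2}.
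\]
Let $K\subset z+\eps A$ be compact. Then $K'=\frac12(K-K)$ is a compact subset of $\eps A$. Identify the range of $P_N$ with $\R^N$, and let $f(x)$ be $e^{\norm{x}_n}$ times the density of $P_Nu$ under $\lambda$. This is a product of constant multiples of the functions $g$ from the proof of lemma \ref{l:slide}, so it is even and log-concave. Taking $K_1=P_NK$ and $K_2=-K_1$, we obtain
\[
 \int_Ke^{\norm{P_Nu}_n}\lambda(du)\le\int_{P_NK}f\le\int_{P_NK'}f
 \le e^{n^\kappa\eps}\lambda\big(P_N^{-1}(P_NK')\big).
\]
The sets $P_N^{-1}(P_NK')$ decrease to $K'$. Indeed, a point in all of them is a coefficientwise limit of points of $K'$, and hence lies in $K'$ by compactness. Letting $N\to\infty$ gives $\int_Ke^{\norm{u}_n}\lambda(du)\le e^{n^\kappa\eps}\lambda(\eps A)$. Finite Borel measures on $X$ are inner regular with respect to compact sets, so \eqref{e:shape} follows.
\end{proof}

\end{document}
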